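\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{A short proof of the Fiedler--Stull bound for pinned distances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A78, 28A80}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\begin{abstract}
Fiedler and Stull gave a lower bound for the Hausdorff dimension of the pinned
distance sets of a planar set of dimension at most one, in terms of its
Hausdorff and packing dimensions. We give a short proof of their theorem. Like
the original, it starts from the radial projection theorem of Orponen, Shmerkin
and Wang. The rest is elementary: Markov's inequality and one pigeonhole lemma,
applied first to lines and then to circles, replace both Kolmogorov complexity
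and the constructions of partitions of scales.
\end{abstract}

\maketitle

\section{Introduction}

For $E\subseteq\R^2$ and $x\in\R^2$, the distances from $x$ to the points of $E$
form the pinned distance set
\[
  \Delta_x(E):=\{|x-y| : y\in E\}.
\]
The problem of deciding how many distances a set of given dimension must
determine goes back to Falconer \cite{Fal85}. For sets of dimension greater than
one, pinned bounds can be found in \cite{KS,Stull,FS23,IY}, and a proof of
Falconer's unpinned conjecture has recently been announced \cite{OpenAI} (see
also \cite{ILLLR}). Our subject is sets of dimension at most one, for which we
give a new proof of the main theorem of \cite{FS24}.

\begin{thm}[Fiedler and Stull]\label{thm:main}
Let $E\subseteq\R^2$ be a nonempty analytic set with $d:=\dim_H(E)\leq 1$. Put
$D:=\dim_P(E)$ and $\alpha:=\min\{1+d,D\}$. Then
\[
 \sup_{x\in E}\dim_H(\Delta_x(E))\geq
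 d\left(1-\frac{\alpha D-d(D+\alpha-d)}
 {(d+1)(\alpha D-d^2)-d^2(\alpha+D-2d)}\right).
\]
\end{thm}

When $D=d$ the fraction is $0/0$, and the right side is read as its limit $d$.

The bound has a more transparent form. For $\sigma,b>0$, define
$\gamma=\gamma(\sigma,b)$ by
\begin{equation}\label{eq:gamma}
 \frac1\gamma=\frac1\sigma+\frac1b+\max\Big\{1,\frac1b\Big\}.
\end{equation}
Suppose $0<d<D$, and put $b=D-d$ and $a=\alpha-d=\min\{1,b\}$. The fraction in
Theorem~\ref{thm:main} has numerator $ab$ and denominator $(d+1)ab+d(a+b)$, so
the theorem says that
\begin{equation}\label{eq:main}
 \sup_{x\in E}\dim_H(\Delta_x(E))\geq d-\frac{\gamma}{1+\gamma},
 \qquad \gamma=\gamma(d,D-d).
\end{equation}
Since $\gamma$ increases with $b$, the worst case is $D=2$.

\begin{cor}[\cite{FS24}]
If $E\subseteq\R^2$ is nonempty and analytic, and $d:=\dim_H(E)\le1$, then
\[
 \sup_{x\in E}\dim_H(\Delta_x(E))\geq d\left(1-\frac{2-d}{2(1+2d-d^2)}\right).
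\]
\end{cor}

The case $D=d$ of Theorem~\ref{thm:main} is due to Shmerkin and Wang \cite{SW}.
After \cite{FS24} appeared, Cholak, Cs\"ornyei, Lutz, Lutz, Mayordomo and Stull
\cite{CCLLMS} obtained the lower bound $3d/4$, again through Kolmogorov
complexity. This supersedes the corollary, but not Theorem~\ref{thm:main}, which
is stronger when $D$ is close to $d$. The only earlier proof of the full theorem
that we know of is the one in \cite{FS24}.

We keep the geometric outline of that proof, which originates in
\cite{Stull,FS23}. Two points are equidistant from a pin exactly when the pin
lies on their perpendicular bisector, so an estimate for lines leads to an
estimate for circles. We also take from \cite{FS24} the use of the thin tubes
theorem of \cite{OSW}, the idea of balancing the main estimate against the
trivial one that comes from a curve being one-dimensional, and, for lines, a
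case distinction according to the number of long stretches of scales. The
averaging in Lemma~\ref{lem:markov} is the double counting behind Kaufman's
projection theorem \cite{Kau}. Multiscale arguments for distance sets in the
language of measures appear in \cite{KS,SW}.

The simplification comes from Lemma~\ref{lem:chain}. In \cite{FS24}, intervals
of scales are sorted into five types according to the growth of a complexity
function. Estimates on these intervals are proved by enumeration and oracle
arguments, separate partitions are constructed for projections and for
distances, and the point-to-set principle transfers the result to sets. Here we
zoom in on a set lying near a line or a circle, and let the pigeonhole principle
choose the scales. Whatever scales it chooses, adding up the lengths of the
steps gives the required bound. No partition has to be designed, and we need
neither complexity, entropy, nor a regularization of the measure. The only
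results we quote are the thin tubes theorem and two textbook facts, all stated
in Section~\ref{ssec:inputs}.

\section{Preliminaries}

We write $B(x,r)$ for an open ball and $\Gamma(r)$ for the closed
$r$-neighborhood of a line or circle $\Gamma$. For $H\subseteq\R^2\times\R^2$,
let $H_x=\{y:(x,y)\in H\}$ and $H^T=\{(y,x):(x,y)\in H\}$. Measures are Borel,
$\mu^2=\mu\times\mu$, and logarithms are to base $2$.

\subsection{Dimension and thin tubes}\label{ssec:inputs}

A measure $\mu$ is \emph{$\sigma$-Frostman} if $\mu(B(x,r))\le Cr^\sigma$ for
some $C$ and all $x,r$. We use two standard facts.
\begin{itemize}
\item If $E$ is analytic and $0<\sigma<\dim_H(E)$, then a compact subset of $E$
supports a $\sigma$-Frostman probability measure \cite[Appendix B]{BP}.
\item If a finite measure $\mu$ is supported on a compact set $F$, then
\[
 \limsup_{r\to0}\frac{\log\mu(B(x,r))}{\log r}\le\dim_P(F)
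\]
for $\mu$-almost every $x$ \cite[Proposition 2.3]{Fal97}.
\end{itemize}

A pair $(\mu_1,\mu_2)$ of probability measures has \emph{$(\sigma,K,c)$-thin
tubes} if there is a Borel set
$H\subseteq\operatorname{spt}\mu_1\times\operatorname{spt}\mu_2$ with
$(\mu_1\times\mu_2)(H)\ge c$ such that $\mu_2(H_x\cap\ell(r))\le Kr^\sigma$ for
every $x$, every line $\ell$ through $x$, and every $r>0$.

\begin{thm}[{Orponen, Shmerkin and Wang \cite[Corollary 2.18]{OSW}}]
\label{thm:OSW}
Let $0<\sigma<\sigma'\le1$ and $0<\ve<1$. Let $\mu_1,\mu_2$ be
$\sigma'$-Frostman probability measures with disjoint compact supports in the
unit disc, both vanishing on every line. Then, for some $K$, both
$(\mu_1,\mu_2)$ and $(\mu_2,\mu_1)$ have $(\sigma,K,1-\ve)$-thin tubes.
\end{thm}

In \cite{OSW}, the hypothesis on lines is that, for some $\delta>0$, both
measures give every tube $\ell(\delta)$ mass at most a certain
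$\tau=\tau(\ve,\sigma,\sigma')>0$. Ours implies this, since tubes of mass greater
than $\tau$ and width tending to zero would accumulate at a line of mass at least
$\tau$.

\subsection{Standing assumptions}\label{ssec:standing}

Until the end of Section~\ref{sec:distances}, we fix $0<\sigma<1$, $b>0$,
$K\ge1$, a probability measure $\mu$ whose support $F\subseteq\R^2$ has diameter
at most $1$, and a Borel set $G\subseteq F\times F$ with $G=G^T$ and
$\mu^2(G)>0$. We assume the following.
\begin{itemize}
\item[(C1)] $\mu(B(x,r))\le Kr^\sigma$ for all $x$ and all $r>0$.
\item[(C2)] If $(x,y)\in G$, then $|x-y|\ge1/K$, and
$\mu(B(x,r))\ge r^{\sigma+b}/K$ for $0<r\le2$.
\item[(C3)] $\mu(G_x\cap\ell(r))\le Kr^\sigma$ for all $x$, all lines
$\ell\ni x$, and all $r>0$.
\end{itemize}
Let $\gamma=\gamma(\sigma,b)$ be given by \eqref{eq:gamma}, and note that
$\gamma<\min\{\sigma,b\}$. The constants implicit in $O(\cdot)$ and $\lesssim$
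depend only on $\sigma,b,K$. The letter $N$ denotes an integer that is large in
terms of $\sigma,b,K$, and
\[
 h:=\lceil\sqrt N\,\rceil .
\]
The scale indices $s,q,u$ are always integers. We abbreviate
\[
 B_s(z)=B(z,2^{1-s}),\qquad R_s(z)=\{w: 2^{-s-2}\le|w-z|<2^{1-s}\}.
\]

\section{Tube theorem}\label{sec:tubes}

Condition (C3) controls the tubes that contain a given point. In this section we
show that, with a smaller exponent, it extends to tubes that only pass near the
point. This plays the role of the projection theorem of \cite{FS24}.

\begin{thm}\label{thm:tubes}
There are a constant $C_0=C_0(\sigma,b,K)$ and, for each large $N$, a Borel set
$G'\subseteq G$ with $\mu^2(G\setminus G')\le N^{-2}$ and the following property.
If $1\le u\le N$, $p\in F$, and $\ell$ is a line with
$\dist(p,\ell)\le2^{-\gamma u/b}$, then
\[
 \mu\big(G'_p\cap\ell(2^{4-u})\big)\le 2^{-(\sigma-\gamma)u+C_0h\log N}.
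\]
\end{thm}

Section~\ref{ssec:lemmas} contains two lemmas, from which we deduce the theorem
in Section~\ref{ssec:tubeproof}. We state them for both lines and circles,
because they will be used again in Section~\ref{sec:distances}.

\subsection{Lemmas on lines and circles}\label{ssec:lemmas}

The first lemma says that if each point lies near few of the curves through $z$,
then most of these curves have little mass near them.

\begin{lem}\label{lem:markov}
For $z\ne p$, let $\Gamma_{z,p}$ denote either always the line through $z$ and
$p$, or always the circle through $z$ with center $p$. Let $H\subseteq G$ be
Borel, and let $C$ and $\beta(s,q)$ be positive numbers such that
\[
 \mu\{p\in H_z: w\in\Gamma_{z,p}(C2^{-q})\}\le\beta(s,q)
\]
whenever $0\le s<q\le N$, $z\in F$ and $w\in F\cap R_s(z)$. Then there is a Borel
set $H'\subseteq G$ with $\mu^2(G\setminus H')\le\mu^2(G\setminus H)+N^{-2}$ such
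that
\begin{equation}\label{eq:markov}
 \mu\big(R_s(z)\cap\Gamma_{z,p}(C2^{-q})\big)\le N^4\beta(s,q)\,\mu(B_s(z))
\end{equation}
whenever $0\le s<q\le N$ and $z\in H'_p$.
\end{lem}

\begin{proof}
Fix $s,q,z$. By Fubini's theorem, the integral of the left side of
\eqref{eq:markov} over $p\in H_z$ is at most $\beta(s,q)\mu(B_s(z))$. By Markov's
inequality, \eqref{eq:markov} fails for a set of $p\in H_z$ of measure at most
$N^{-4}$. There are at most $N^2$ pairs $(s,q)$, and $G=G^T$. We may therefore
take $H'$ to be the set of $(p,z)\in H^T$ for which \eqref{eq:markov} holds for
all $s,q$.
\end{proof}

The second lemma turns local estimates of this kind into a bound on the total
mass of a set near a curve. The number $e(s,q)$ in its statement is the loss
between scales $2^{-s}$ and $2^{-q}$, measured against decay with exponent
$\sigma$.

\begin{lem}\label{lem:chain}
Let $1\le u\le N$, let $p\in F$, and let $\Gamma$ be a line or a circle. Let
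$Z\subseteq G_p\cap\Gamma(2^{4-u})$ be a Borel set with $\mu(Z)>0$, and put
$U_q=\bigcup_{w\in Z}B_q(w)$. Suppose that the numbers $e(s,q)\ge0$ satisfy
\begin{equation}\label{eq:local}
 \mu(R_s(z)\cap U_q)\le N^5\,2^{e(s,q)-\sigma(q-s)}\mu(B_s(z))
 \qquad(z\in Z,\ 0\le s<q\le u).
\end{equation}
Then there are integers $n\ge0$ and $0\le s_0<\dots<s_n\le u$, with
$s_{i+1}-s_i\ge h$, such that
\[
 \log\mu(Z)\le-\sigma u+\min\Big\{nh,\ \sum_{i<n}c_i\Big\}+O(h\log N),
\]
where $c_i=\min\{e(s_i,s_{i+1}),\ bs_i+h\}$.
\end{lem}

\begin{proof}
For $z\in Z$, split $Z$ into the pieces
\begin{align*}
 Z(z,s)&=\{w\in Z: 2^{-s-1}<|w-z|\le2^{-s}\}\qquad(0\le s<u),\\
 Z(z,u)&=\{w\in Z:|w-z|\le2^{-u}\}.
\end{align*}
We keep track of the mass and the normalized density of a piece,
\[
 m(z,s)=\mu(Z(z,s)),\qquad
 \rho(z,s)=\frac{m(z,s)}{2^{\sigma s}\mu(B_s(z))}.
\]
By (C1) and the inclusion $Z(z,s)\subseteq B_s(z)$,
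\begin{equation}\label{eq:trivial}
 m(z,s)\lesssim\rho(z,s)\le2^{-\sigma s}.
\end{equation}
Start with any $z_0\in Z$, and choose $s_0$ so that
$m(z_0,s_0)\ge\mu(Z)/(N+1)$.

Suppose $(z,s)=(z_i,s_i)$ has been chosen, with $m(z,s)>0$. If $s+h>u$, stop and
put $n=i$. Otherwise, let $P$ be a maximal $2^{-s-h}$-separated subset of
$Z(z,s)$. It lies within $16\cdot2^{-s-h}$ of a segment or arc of length
$O(2^{-s})$, so $|P|\lesssim2^h$. For $s+h\le q\le u$, put
\[
 S_q=\sum_{w\in P}\mu(B_q(w)).
\]
The balls in this sum have bounded overlap and lie in $R_s(z)\cap U_q$, so
\eqref{eq:local} bounds $S_q$ up to a constant. Also, (C1) and (C2) give
$S_q\lesssim2^{h-\sigma q}\lesssim2^{bs+h-\sigma(q-s)}\mu(B_s(z))$. Hence
\begin{equation}\label{eq:Sq}
 2^{\sigma q}S_q\lesssim N^5\,2^{\min\{e(s,q),\,bs+h\}}\,2^{\sigma s}\mu(B_s(z)).
\end{equation}
The pieces $Z(w,q)$ with $w\in P$ and $s+h\le q\le u$ cover $Z(z,s)$. One of them
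therefore satisfies
\begin{equation}\label{eq:pigeon}
 m(w,q)\ge\frac1{2N}\left(\frac1{|P|}+\frac{\mu(B_q(w))}{S_q}\right)m(z,s),
\end{equation}
because the coefficients of $m(z,s)$ on the right add up to at most $1$. Let
$(z_{i+1},s_{i+1})$ be this pair $(w,q)$. The first term in \eqref{eq:pigeon}
controls the new mass. The second, combined with \eqref{eq:Sq}, controls the new
density:
\begin{equation}\label{eq:step}
\begin{split}
 m(z_i,s_i)&\lesssim N\,2^{h}\,m(z_{i+1},s_{i+1}),\\
 \rho(z_i,s_i)&\lesssim N^6\,2^{c_i}\rho(z_{i+1},s_{i+1}).
\end{split}
\end{equation}

The process stops after $n\le N/h\le h$ steps, with $s_n>u-h$. By
\eqref{eq:trivial}, both $m$ and $\rho$ are $\gtrsim\mu(Z)/N$ at the start and
$\lesssim2^{h-\sigma u}$ at the end. Iterating each inequality in
\eqref{eq:step} and taking logarithms gives the two bounds in the lemma.
\end{proof}

\subsection{Proof of the tube theorem}\label{ssec:tubeproof}

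\begin{proof}[Proof of Theorem~\ref{thm:tubes}]
Let $\Gamma_{z,p}$ be the line through $z$ and $p$, and let $C=102K$. Suppose
that $p\in G_z$ and $w\in R_s(z)\cap\Gamma_{z,p}(C2^{-q})$. Computing the area of
the triangle $zwp$ in two ways gives
\[
 \dist(p,\Gamma_{z,w})=\frac{|p-z|}{|w-z|}\dist(w,\Gamma_{z,p})\le4C2^{s-q}.
\]
By (C3), Lemma~\ref{lem:markov} applies with $H=G$ and
$\beta(s,q)=N2^{-\sigma(q-s)}$. Let $G'$ be the set that it produces.

Given $u,p,\ell$ as in the theorem, put $t=\gamma u/b\in(0,u)$ and
$Z=G'_p\cap\ell(2^{4-u})$. We may assume that $\mu(Z)>0$. To verify
\eqref{eq:local}, let $z\in Z$, $0\le s<q\le u$ and $w\in R_s(z)\cap U_q$, and
regard $\ell$ as horizontal. In absolute value, $w-z$ has horizontal component at
most $2^{1-s}$ and vertical component at most $34\cdot2^{-q}$. By (C2), the unit
vector from $z$ towards $p$ has vertical component at most $17K2^{-t}$. Taking
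the cross product of these two vectors,
\[
 \dist(w,\Gamma_{z,p})\le34K2^{-s-t}+34\cdot2^{-q}\le C2^{-q'},
 \qquad q'=\min\{q,\,s+\lceil t\rceil\}.
\]
So \eqref{eq:markov}, applied to the pair $(s,q')$, gives \eqref{eq:local} with
\[
 e(s,q)=\sigma\max\{q-s-t,\,0\}.
\]

Let $s_0<\dots<s_n$ be given by Lemma~\ref{lem:chain}. If $nh\le\gamma u$ we are
done. We therefore assume $nh>\gamma u$ and show that
$\sum c_i\le\gamma u+O(h)$. Call the step from $s_i$ to $s_{i+1}$ \emph{long} if
$s_{i+1}-s_i>t$. The number $k$ of long steps is at most $u/t=O(1)$, and every
other step has $c_i=0$. If $k=0$, there is nothing to prove. If $k=1$ and the
long step starts at some $s_i\le t$, then $\sum c_i\le bt+h=\gamma u+h$.

In the remaining case, either $k\ge2$ or the only long step lies in $[t,u]$.
Either way,
\[
 W:=\sum_{i\text{ long}}(s_{i+1}-s_i-t)\le u-2t .
\]
The other steps have total length at least $(n-k)h>\gamma u-kh$, so we also have
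$W\le u-t-\gamma u+kh$. Multiplying \eqref{eq:gamma} by $\gamma u$ shows that
$u=\gamma u/\sigma+t+\max\{\gamma u,t\}$. The two bounds on $W$ thus give
$W\le\gamma u/\sigma+kh$, and $\sum c_i\le\sigma W\le\gamma u+O(h)$.
\end{proof}

\section{Dimension of pinned distances}\label{sec:distances}

We now apply the same two lemmas to circles. Theorem~\ref{thm:tubes} supplies the
estimate for perpendicular bisectors that is needed to start the argument.

\begin{prop}\label{prop:annuli}
For each large $N$ there is a Borel set $G^{(N)}\subseteq G$ with
$\mu^2(G\setminus G^{(N)})\le2N^{-2}$ such that, for every $p\in F$ and every
circle $\Gamma$ centered at $p$,
\[
 \mu\big(G^{(N)}_p\cap\Gamma(2^{-N})\big)
 \le2^{-\left(\sigma-\frac{\gamma}{1+\gamma}\right)N+O(h\log^2N)}.
\]
\end{prop}

\begin{proof}
Let $G'$ be the set from Theorem~\ref{thm:tubes}, and let $\Gamma_{z,p}$ now be
the circle through $z$ with center $p$. Fix $0\le s<q\le N$, $z\in F$ and
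$w\in F\cap R_s(z)$. Put $u=q-s$, and let $\ell$ be the perpendicular bisector of
$z$ and $w$, so that $\dist(z,\ell)\le2^{-s}$. If $p\in G'_z$ and
$w\in\Gamma_{z,p}(4\cdot2^{-q})$, then
\[
 \dist(p,\ell)=\frac{\big||p-w|^2-|p-z|^2\big|}{2|w-z|}
 \le\frac{8\cdot2^{-q}}{2^{-s-1}}=2^{4-u}.
\]
Moreover, $\mu(G'_z\cap\ell(2^{4-u}))\le N2^{e(s,q)-\sigma u}$, where
\[
 e(s,q)=\begin{cases}
 0&\text{if } u\le s,\\
 \gamma u+C_0h\log N&\text{if }\gamma u/b\le s<u,\\
 \sigma u&\text{if } s<\gamma u/b.
 \end{cases}
\]
In the first case this follows from (C3), as $\ell(2^{4-u})$ lies within
$17\cdot2^{-u}$ of a line through $z$. In the second it is
Theorem~\ref{thm:tubes}, and in the third it is trivial. Hence
Lemma~\ref{lem:markov} applies with $H=G'$, $C=4$ and
$\beta(s,q)=N2^{e(s,q)-\sigma(q-s)}$. Let $G^{(N)}$ be the set that it produces.

Let $\Gamma$ be a circle centered at $p$, and suppose that
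$Z=G^{(N)}_p\cap\Gamma(2^{-N})$ has positive measure. For $z\in Z$ and $q\le N$
we have $U_q\subseteq\Gamma_{z,p}(4\cdot2^{-q})$, so \eqref{eq:markov} gives
\eqref{eq:local}. Let $s_0<\dots<s_n$ be given by Lemma~\ref{lem:chain}, with $N$
in place of $u$.

This time, call a step \emph{long} if $s_{i+1}>2s_i$. There are $k=O(\log N)$
long steps, and every other step has $c_i=0$. A long step has
\[
 c_i\le\gamma(s_{i+1}-s_i)+O(h\log N),
\]
as we see from $c_i\le e(s_i,s_{i+1})$ in the second case above, and from
$c_i\le bs_i+h$ in the third. The long steps have total length at most
$N-(n-k)h$, so
\[
 \sum_{i<n}c_i\le\gamma(N-nh)+O(h\log^2N).
\]
Since $\min\{nh,\ \gamma(N-nh)\}\le\frac{\gamma}{1+\gamma}N$, the proposition
follows.
\end{proof}

\begin{thm}\label{thm:measure}
Under the assumptions of Section~\ref{ssec:standing}, there is an $x\in F$ with
\[
 \dim_H(\Delta_x(F))\ge\sigma-\frac{\gamma}{1+\gamma}.
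\]
\end{thm}

\begin{proof}
Since $\sum N^{-2}$ converges, $G^*=\bigcap_{N\ge N_0}G^{(N)}$ has positive
$\mu^2$-measure when $N_0$ is large. Choose $x\in F$ with $\mu(G^*_x)>0$. The
image of $\mu|_{G^*_x}$ under $y\mapsto|x-y|$ is a nonzero measure on
$\Delta_x(F)$. By Proposition~\ref{prop:annuli}, it gives each interval of length
$2^{-N}$, $N\ge N_0$, mass at most
$2^{-(\sigma-\gamma/(1+\gamma))N+o(N)}$, uniformly in the interval. The mass
distribution principle finishes the proof.
\end{proof}

\section{Reduction to thin tubes}

It remains to find a measure on $E$ that satisfies the standing assumptions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $d>0$. Fix $0<\sigma<\sigma'<d$ and $b>D-\sigma$. Let $\mu$ be
a $\sigma'$-Frostman probability measure with compact support $F\subseteq E$.
After applying a similarity, we have $F\subseteq B(0,1/2)$. We claim that
\begin{equation}\label{eq:claim}
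 \sup_{x\in E}\dim_H(\Delta_x(E))\ge
 \sigma-\frac{\gamma(\sigma,b)}{1+\gamma(\sigma,b)}.
\end{equation}

If $\mu(\ell)>0$ for some line $\ell$, then $\dim_H(F\cap\ell)\ge\sigma'$. For
$x\in F\cap\ell$, the map $y\mapsto|x-y|$ is an isometry on each of the two rays
of $\ell$ from $x$. Hence $\dim_H(\Delta_x(E))\ge\sigma'$, and
\eqref{eq:claim} holds.

Now suppose that $\mu$ vanishes on every line. Since $\sigma+b>\dim_P(F)$, the
second fact in Section~\ref{ssec:inputs} shows that, for large $K$, the set
\[
 \{x\in F:\mu(B(x,r))\ge r^{\sigma+b}/K\text{ for all }0<r\le2\}
\]
has positive measure. As $\mu$ has no atoms, this set contains disjoint compact
sets $X_1,X_2$ of positive measure. Apply Theorem~\ref{thm:OSW}, with $\ve=1/3$,
to the normalized restrictions $\mu_1,\mu_2$ of $\mu$ to $X_1,X_2$. Let
$H_1\subseteq X_1\times X_2$ and $H_2\subseteq X_2\times X_1$ witness the two
thin tubes conditions. Then $H=H_1\cap H_2^T$ has
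$(\mu_1\times\mu_2)(H)\ge1/3$, so $G=H\cup H^T$ is symmetric and $\mu^2(G)>0$.
Each section of $G$ is contained in the corresponding section of $H_1$ or of
$H_2$, and $\dist(X_1,X_2)>0$. Thus (C1)--(C3) hold after increasing $K$, and
Theorem~\ref{thm:measure} gives \eqref{eq:claim}.

Finally, let $\sigma\to d$ and $b\to D-d$ in \eqref{eq:claim}. If $D>d$, we
obtain \eqref{eq:main}. If $D=d$, then $\gamma(\sigma,b)<b\to0$, and we obtain
the lower bound $d$.
\end{proof}

\end{document}
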